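\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DX}{\Delta^X_\infty}
\newcommand{\ep}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}

\title[Regularity of absolute minimizers]{$C^{1,\alpha}$ Regularity of Absolute Minimizers Away from Abnormal Directions in Carnot--Carath\'eodory Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X_1,\ldots,X_m$ be an equiregular H\"ormander system of arbitrary step and let $u$ be an absolute minimizer of $\|Xu\|_{L^\infty}$. We prove that near any point of positive slope $u$ is Euclidean Lipschitz and has H\"older continuous horizontal gradient, unless every direction of steepest ascent at that point is abnormal. The H\"older exponent depends only on $m$.
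\end{abstract}
\maketitle

\section{Introduction}
The calculus of variations in $L^\infty$ began with Aronsson's work on optimal Lipschitz extensions (\cite{A}). Jensen (\cite{Jen}) identified them with the viscosity solutions of the infinity Laplace equation
\[
\Delta_\infty u:=\langle D^2u\,Du,Du\rangle=0,
\]
and Barron, Jensen and Wang (\cite{BJW}) derived the corresponding \emph{Aronsson equation} for general supremal functionals. Regularity took much longer. In the plane, Savin (\cite{Sa}) proved that solutions are $C^1$, and Evans and Savin (\cite{ESa}) that they are $C^{1,\alpha}$. In higher dimensions Evans and Smart (\cite{ESm}) obtained everywhere differentiability, which was extended to variable coefficients in \cite{SWZ}. A $C^{1,\alpha}$ estimate in every dimension appeared only in the recent preprint \cite{OA}.

We study the same question in Carnot--Carath\'eodory spaces. Let $X=(X_1,\ldots,X_m)$ be vector fields on a connected open set $U\subseteq\R^n$. A curve $\gamma:[0,\tau]\to U$ is \emph{horizontal} with \emph{control} $a$ if $\dot\gamma=\sum_ia_iX_i(\gamma)$, and \emph{subunit} of length $\tau$ if moreover $|a|\le1$. The distance $d(x,y)$ is the infimum of the lengths of subunit curves from $x$ to $y$. A continuous function $u$, with locally bounded distributional gradient $Xu=(X_1u,\ldots,X_mu)$, is an \emph{absolute minimizer} if
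\[
\|Xu\|_{L^\infty(O)}\le\|Xw\|_{L^\infty(O)}
\]
for every open $O\Subset U$ and every $w\in C(\overline O)$ with $Xw\in L^\infty(O)$ and $w=u$ on $\partial O$. Bieske (\cite{Bi}), Bieske and Capogna (\cite{BC}) and Wang (\cite{Wa}) showed, in increasing generality, that absolute minimizers are viscosity solutions of
\begin{equation}\label{eq}
\DX u:=\sum_{i,k=1}^mX_iu\,X_ku\,X_iX_ku=0 .
\end{equation}
Pinamonti, Verzellesi and Wang (\cite{PVW}) derived the Aronsson equation for quasiconvex Hamiltonians $f(x,u,Xu)$. Since $Xu$ was not known to be continuous, they worked with a set-valued horizontal subgradient.

Here we show that, apart from critical points, abnormal directions are the only possible obstruction to H\"older continuity of $Xu$. Let $\mathcal D^k(x)$ be the span at $x$ of the brackets of length at most $k$. We assume the following.
\begin{itemize}
\item[$(H1)$] The fields are smooth and satisfy H\"ormander's condition.
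\item[$(H2)$] They are linearly independent, and $\dim\mathcal D^k(x)$ does not depend on $x$.
\end{itemize}
For a unit vector $\xi\in\R^m$ set $X_\xi=\sum_i\xi_iX_i$. We call $\xi$ \emph{regular} at $x$ if
\[
\operatorname{span}\{\operatorname{ad}^j_{X_\xi}X_i(x):0\le j<k,\ 1\le i\le m\}=\mathcal D^k(x)\qquad\text{for every }k,
\]
and \emph{abnormal} otherwise. Thus $\xi$ is abnormal exactly when the line with direction $\xi$ is an abnormal curve of the tangent Carnot group at $x$. The \emph{slope} of $u$ is the upper semicontinuous function
\[
S(x):=\lim_{r\to0}\|Xu\|_{L^\infty(B_r(x))},
\]
and $\xi$ is a \emph{steepest direction} at $x$ if $\limsup_{t\to0^+}t^{-1}\big(u(e^{tX_\xi}x)-u(x)\big)=S(x)$.

Our main result, Theorem \ref{main}, states that steepest directions exist wherever $S>0$. If one of them is regular, then near that point $u$ is Euclidean Lipschitz and $Xu$ is H\"older continuous. The proof has five steps.
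\begin{itemize}
\item[\textbf{Step 1.}] We find a scale at which $u$ is close to a linear function.
\item[\textbf{Step 2.}] We show that, near such a function, a Lipschitz bound between a subsolution and a supersolution improves itself.
\item[\textbf{Step 3.}] We build a supersolution $v\ge u$ with almost constant slope, and bound $u(x')-v(x)$ by a Euclidean Lipschitz term plus a small error.
\item[\textbf{Step 4.}] We place a Euclidean infinity harmonic function between $u$ and $v$, and use its regularity to halve the error.
\item[\textbf{Step 5.}] We iterate, and find that $v=u$.
\end{itemize}

The argument applies in any step and allows abnormal geodesics. For instance, it gives $C^{1,\alpha}$ regularity on a dense open set for Engel manifolds, even-contact manifolds and all model filiform groups. We know of no published result on the continuity of $Xu$ in such spaces. Two limitations should be stated. First, the theorem says nothing at abnormal directions, and in some spaces, such as free step two groups with $m\ge3$, every direction is abnormal. For general step two groups we obtain regularity only under a boundary condition (Corollary \ref{bsc}). Second, we use the Euclidean estimate without reproving it, so for $m\ge3$ our results rest on the preprint \cite{OA}.

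Several tools are borrowed. The cone and blow-up arguments follow \cite{CEG}, and the role of differentiability of $d$ in horizontal directions is as in \cite{LPS}. The function $v$ is the patching of \cite{CGW}, which is related to Jensen's auxiliary equations. Proposition \ref{sandwich} is a perturbation argument in the spirit of \cite{Ca}, and the last part of Step 2 resembles Norris' lemma (\cite{No}).

Section 2 contains the geometric preliminaries, the patching, and the regularity of Euclidean Lipschitz solutions. Section 3 contains the main theorem and its consequences. Two auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}
\subsection{Notation}
Euclidean balls are denoted by $B_r(x)$ and $d$-balls by $B^X_r(x)$; the centre is omitted if it is $0$. For a curve $\gamma:[0,\tau]\to U$ with control $a$ we set $[\gamma]:=\int_0^\tau a\,dt\in\R^m$. We write $u\in C^{1,\alpha}_X$ if $Xu$ is locally $\alpha$-H\"older continuous with respect to $d$. For a symmetric matrix $A$ we set $A[V]=\langle AV,V\rangle$. Given $(x,p)\in U\times\R^n$, let
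\begin{equation}\label{Vg}
\xi_i=\langle X_i(x),p\rangle,\qquad V=\sum_i\xi_iX_i(x),\qquad g=\sum_{i,k}\xi_i\xi_k\langle DX_k(x)X_i(x),p\rangle .
\end{equation}
Then $\DX\varphi=D^2\varphi[V]+g$, evaluated at $p=D\varphi$. Differential inequalities are meant in the viscosity sense (\cite{CIL}). Absolute minimizers solve \eqref{eq} by \cite[Theorem 3.1]{PVW}.

\subsection{Carnot--Carath\'eodory spaces and their tangent groups}
Assume $(H1)$. A function which is $c$-Lipschitz for $d$ satisfies $|Xu|\le c$ a.e.\ (\cite{GN}). Conversely, the chain rule \cite[Proposition 2.5]{PVW} gives, for every subunit curve,
\begin{equation}\label{upper}
|u(\gamma(\tau))-u(\gamma(0))|\le\int_0^\tau S(\gamma(t))\,dt .
\end{equation}

Assume also $(H2)$, let $s$ be the step, and fix $x_0\in U$. Near $x_0$ choose a frame $Y_1,\ldots,Y_n$ adapted to the flag $(\mathcal D^k)$, with $Y_i=X_i$ for $i\le m$, and let $w_i$ be the weight of $Y_i$. Set $\delta_ry=(r^{w_i}y_i)_i$ and
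\[
\Theta_x(y)=e^{y_1Y_1}\circ\cdots\circ e^{y_nY_n}(x),\qquad\Theta_{x,r}=\Theta_x\circ\delta_r,\qquad Y_i^{x,r}=r^{w_i}\Theta_{x,r}^*Y_i .
\]
These are privileged coordinates, and the following facts are classical (\cite{NSW,Be,Jea}).
\begin{itemize}
\item[$(T1)$] $Y_i^{x,r}(y)$ extends smoothly in $(x,r,y)$ to $r=0$. At $(x,r)=(x_0,0)$ one obtains a left-invariant frame $\hat Y$ of a Carnot group structure on $\R^n$. We write $X_i^{x,r}$ and $\hat X_i$ when $i\le m$. One has $X_1^{x,r}=\hat X_1=\partial_1$, and the first $m$ components of $\hat X_i$ are those of $e_i$.
\item[$(T2)$] As $r\to0$, $r^{-1}d(\Theta_{x_0,r}\,\cdot,\Theta_{x_0,r}\,\cdot)$ converges locally uniformly to the distance $\hat d$ of $\hat X$.
\item[$(T3)$] $d(x,\Theta_x(y))$ is comparable to $\max_i|y_i|^{1/w_i}$, uniformly for $x$ near $x_0$ and small $y$.
\end{itemize}
Rescaling the brackets shows that, if $e_1$ is regular at $x_0$, then
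\begin{equation}\label{span}
\operatorname{span}\{\partial_1^j\hat X_i(0):j\ge0,\ 1\le i\le m\}=\R^n .
\end{equation}
We fix a Euclidean ball $Q$ centred at $0$ which contains the $\hat d$-ball of radius $20$.

\begin{lem}\label{endpoint}
Assume \eqref{span}. There are $c_*\in(0,1)$ and $C_*$ with the following property. Let $\|Z-\hat X\|_{C^2(Q)}\le c_*$, and consider a $Z$-horizontal curve $[0,1]\to Q$ ending at $0$, whose control $a$ is within $c_*$ of $e_1$ or of $-e_1$ in $L^2$. If $|y|\le c_*$, the initial point of the curve can be joined to $y$ in $Q$ with a control $a+b$ such that $\|b\|_{L^2}\le C_*|y|$.
\end{lem}
\begin{proof}
For $Z=\hat X$ and $a=\pm e_1$, the differential of the end-point map is
\[
b\mapsto\int_0^1\sum_ib_i(t)\hat X_i(\pm(t-1)e_1)\,dt .
\]
A covector annihilating its range annihilates every $\partial_1^j\hat X_i(0)$, so it is onto. Choose an $n$-dimensional space of controls on which it is invertible. The restricted end-point map depends continuously, in the $C^1$ topology, on $Z$, $a$ and the initial point. The inverse function theorem gives the claim.
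\end{proof}

\subsection{Absolute minimizers, slopes and patching}
In this subsection $(H1)$ holds and $u$ is an absolute minimizer.

\begin{lem}\label{cones}
If $B^X_r(x)\Subset U$, there are $y_\pm\in\overline{B^X_r(x)}$ with $\pm(u(y_\pm)-u(x))\ge rS(x)$ and $S(y_\pm)\ge S(x)$.
\end{lem}
\begin{proof}
Write the maximum of $u$ on the closed ball as $u(x)+cr$, and let $w=u(x)+c\,d(x,\cdot)$. Suppose that $O=\{u>w\}\cap B_r^X(x)$ contains a point $y$. Since $u=w$ on $\partial O$, minimality gives $S\le c$ in $O$. Let $y'$ be the first point outside $O$ on a geodesic from $y$ to $x$. By \eqref{upper}, $u(y)\le w(y')+c\,d(y,y')=w(y)$, which is absurd. Hence $u\le w$ in the ball.

Applying this to balls of radius $r'<r$ centred near $x$, and letting $r'\to r$, we get $S(x)\le c$. If $c=0$, take $y_+=x$. Otherwise a maximum point $y_+$ lies on the sphere, and $u(y_+)-u(z)\ge c\,d(y_+,z)$ for $z$ on a geodesic from $x$ to $y_+$. So $S(y_+)\ge c$ by \eqref{upper}. For $y_-$, use $-u$.
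\end{proof}

Given an open set $\Omega\Subset U$ and $\ell>0$, consider the compact set $K=\partial\Omega\cup\{x\in\Omega:S(x)\ge\ell\}$ and the function
\begin{equation}\label{defv}
v(x):=\inf\Big\{u(\gamma(0))+\int_0^\tau\max\{\ell,S(\gamma(t))\}\,dt\Big\}.
\end{equation}
The infimum is over subunit curves $\gamma:[0,\tau]\to\overline\Omega$ with $\gamma(0)\in K$ and $\gamma(\tau)=x$.

\begin{lem}\label{patch}
The function $v$ is continuous in $\Omega$, and the following hold for $x\in\Omega$.
\begin{itemize}
\item[$(i)$] $0\le v(x)-u(x)\le2\ell\,d(x,K)$.
\item[$(ii)$] If $B^X_r(x)\Subset\Omega$, then $v(z)\le v(x)-r\max\{\ell,S(x)\}$ for some $z\in\overline{B_r^X(x)}$.
\item[$(iii)$] If $\varphi\in C^2$ touches $v$ from below at $x$, then $|X\varphi(x)|=\max\{\ell,S(x)\}$ and $\DX\varphi(x)\le0$.
\end{itemize}
\end{lem}
\begin{proof}
By concatenation, $v$ satisfies \eqref{upper} in $\Omega$ with $\max\{\ell,S\}$ in place of $S$, so it is continuous. The inequality $v\ge u$ follows from \eqref{upper}. An almost shortest curve from $x$ to $K$, stopped when it first meets $K$, runs in $\{S<\ell\}$. This gives $(i)$.

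If $x\in K$, then $(ii)$ follows from Lemma \ref{cones}, because $y_-\in K$. If $x\notin K$, take an almost optimal curve in \eqref{defv}. When $\tau\ge r$, use the point $\gamma(\tau-r)$. When $\tau<r$, apply the first case at $\gamma(0)$ with radius $r-\tau$. Compactness of the closed ball gives $(ii)$.

For $(iii)$, let $\lambda=\max\{\ell,S(x)\}$. The bound on $v$ along curves gives $|X\varphi(x)|\le\lambda$. By $(ii)$, for small $r$ there is a subunit curve $\gamma_r$ from $x$, with control $a_r$, such that
\[
\int_0^r\langle X\varphi(\gamma_r),a_r\rangle\,dt\le-\lambda r .
\]
Hence $X\varphi(x)=\lambda\nu$ with $|\nu|=1$, and $r^{-1}\int_0^r|a_r+\nu|^2\to0$. Therefore $\gamma_r(t)=x-tX_\nu(x)+o(r)$, and
\[
\lambda r\le\int_0^r|X\varphi(\gamma_r)|\,dt=\lambda r-\frac{r^2}{2\lambda^2}\DX\varphi(x)+o(r^2).\qedhere
\]
\end{proof}

\subsection{Euclidean Lipschitz solutions}
The next result is trivial for $m=1$. It is proved in \cite{ESa} for $m=2$ and in \cite{OA} for $m\ge3$.

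\begin{thm}\label{euclid}
There are $\alpha_m\in(0,1)$ and $C_m$ such that every bounded solution of $\Delta_\infty h=0$ in $B_1\subseteq\R^m$ satisfies $\|Dh\|_{C^{0,\alpha_m}(B_{1/2})}\le C_m\operatorname{osc}_{B_1}h$.
\end{thm}

From now on we set
\[
\alpha:=\frac{\alpha_m}{6+5\alpha_m},\qquad\kappa:=\frac56(1+\alpha)\in\Big(\frac56,1\Big).
\]
If $R=t^\kappa$, then $R^{6/5}=R(t/R)^{1+\alpha_m}=t^{1+\alpha}$.

\begin{prop}\label{sandwich}
Let $0<t\le t_0$ and $R=t^\kappa$. Let $u,v\in C(\overline{B_R(x_0)})$ satisfy
\[
\DX u\ge-1,\qquad\DX v\le1,\qquad v-u\le R,\qquad u(x)-v(y)\le|x-y|\quad\text{for all }x,y .
\]
Then there are $c\in\R$ and $q\in\R^m$ such that, for every subunit curve of length $\tau\le t$ starting at $x_0$,
\[
u(\gamma(\tau))-Ct^{1+\alpha}\le c+\langle q,[\gamma]\rangle\le v(\gamma(\tau))+Ct^{1+\alpha}.
\]
The constants $t_0$ and $C$ depend only on $m$, $n$ and a bound for $\|X\|_{C^1}$.
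\end{prop}
\begin{proof}
Let $x_0=0$, let $P$ be the matrix with columns $X_i(0)$, and set $\omega(z)=5\sqrt{R^4+|z|^2}$. For $a\in\R^m$ with $|a|\le R_1:=R/(2+2|P|)$ define
\[
\cU(a)=\max_{|x|\le R}\{u(x)-\omega(x-Pa)\},\qquad\cV(a)=\min_{|x|\le R}\{v(x)+\omega(x-Pa)\}.
\]
These functions are $5|P|$-Lipschitz, and $\cU\le\cV$. Since $u(x)\le u(Pa)+R+|x-Pa|$, a maximum point satisfies $4|x-Pa|\le R+5R^2$, and so it is interior. The same holds for minimum points.

We claim that $\Delta_\infty\cU\ge-C$. Let $\varphi$ touch $\cU$ from above at $a$, and let $x$ be a corresponding maximum point. Put $p=D\omega(x-Pa)$, so that $|p|\le5$ and $b:=D\varphi(a)=P^Tp$. Let $V,g$ be given by \eqref{Vg} at $(x,p)$. Then $|V-Pb|\le CR$ and $|g|\le C$.

If $V\ne0$, choose a linear map $T$ with $TV=b$ and set $a'=a+T(x'-x)$. The function $x'\mapsto\omega(x'-Pa')+\varphi(a')$ touches $u$ from above at $x$ with gradient $p$. Hence
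\[
D^2\omega[V-Pb]+D^2\varphi[b]\ge-C .
\]
If $V=0$, the same inequality holds because $a$ is a local minimum of $a'\mapsto\omega(x-Pa')+\varphi(a')$. As $|D^2\omega|\le5R^{-2}$, the claim follows. Likewise $\Delta_\infty\cV\le C$. We now use a stability estimate, proved in the Appendix.

\begin{lem}\label{stability}
Let $\cU,h$ be $L$-Lipschitz on $\overline{B_r}\subseteq\R^m$, with $\Delta_\infty\cU\ge-L$, $\Delta_\infty h=0$ and $\cU\le h$ on $\partial B_r$. If $r\le r_0(L)$, then $\cU\le h+C(L)r^{6/5}$.
\end{lem}

Let $h$ be the infinity harmonic function in $B_{R_1}$ with boundary values $\cU$; it is $5|P|$-Lipschitz (\cite{Jen}). The lemma, applied to $(\cU,h)$ and $(-\cV,-h)$, gives $\cU-CR^{6/5}\le h\le\cV+CR^{6/5}$. By Theorem \ref{euclid}, with $c=h(0)$ and $q=Dh(0)$,
\[
|h(a)-c-\langle q,a\rangle|\le CR(t/R)^{1+\alpha_m}\qquad\text{for }|a|\le t .
\]
Finally $|\gamma(\tau)-P[\gamma]|\le Ct^2$, so $u(\gamma(\tau))\le\cU([\gamma])+CR^2$ and $v(\gamma(\tau))\ge\cV([\gamma])-CR^2$.
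\end{proof}

\begin{thm}\label{lip}
Assume $(H1)$. If $u$ is locally Euclidean Lipschitz and $-L\le\DX u\le L$ for some constant $L$, then $u\in C^{1,\alpha}_X$.
\end{thm}
\begin{proof}
Work locally, divide $u$ by a large constant, and apply Proposition \ref{sandwich} with $v=u$. We obtain vectors $q_t(x)$ such that
\[
|u(\gamma(\tau))-u(x)-\langle q_t(x),[\gamma]\rangle|\le Ct^{1+\alpha}
\]
for subunit curves from $x$ with $\tau\le t$. Constant controls give $|q_t-q_{t'}|\le Ct^\alpha$ for $t/2\le t'\le t$. So $q_t(x)$ converges to some $q(x)$, and the estimate holds with $q(x)$ in place of $q_t(x)$. If $d(x,y)<t/2$, follow a curve from $x$ to $y$ by a curve of length $t/2$ with constant control. Comparing the estimates at $x$ and $y$ gives $|q(x)-q(y)|\le Ct^\alpha$. Since $q_i$ is the derivative of $u$ along the flow of $X_i$, we have $q=Xu$.
\end{proof}

By \cite{PVW}, this theorem also covers Euclidean Lipschitz absolute minimizers for $f(x,z,p)=|p|^2+b(x,z)$, with $b\ge0$ of class $C^2$.

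\section{The Main Theorem}

\begin{thm}\label{main}
Assume $(H1)$ and $(H2)$. Let $u$ be an absolute minimizer and let $S(x_0)>0$. Then $u$ has a steepest direction at $x_0$. If one of its steepest directions is regular at $x_0$, then in a neighbourhood of $x_0$ the function $u$ is Euclidean Lipschitz and of class $C^{1,\alpha}_X$.
\end{thm}
\begin{proof}
\textbf{Step 1.} We may assume that $S(x_0)=1$. Call \emph{blow-up} any locally uniform limit of $r^{-1}(u\circ\Theta_{x_0,r}-u(x_0))$ along a sequence $r\to0$. By $(T2)$, every such sequence has a convergent subsequence. The set of blow-ups is closed under locally uniform limits and under $w\mapsto r^{-1}w\circ\delta_r$. Each blow-up $w$ is $1$-Lipschitz for $\hat d$, and by Lemma \ref{cones}
\begin{equation}\label{maxmin}
\max_{\hat d(0,y)\le t}w(y)=t=-\min_{\hat d(0,y)\le t}w(y)\qquad\text{for all }t>0 .
\end{equation}
Moreover, $\xi$ is a steepest direction if and only if $w(e^{\hat X_\xi}0)=1$ for some blow-up $w$.

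By \eqref{maxmin}, $0$ is an interior point of a length minimizer along which $w$ grows with unit speed. By \cite[Theorem 1.1]{MPV}, the tangent cone of a length minimizer at an interior point contains a horizontal line. Dilating $w$ along the corresponding scales, we obtain a steepest direction.

Suppose now that a steepest direction is regular. After a constant rotation of the frame, it is $e_1$, and \eqref{span} holds. We claim that, for every $y$,
\begin{equation}\label{busemann}
\hat d(y,\mp te_1)\le t\pm y_1+o(1)\qquad\text{as }t\to+\infty .
\end{equation}
Indeed, Lemma \ref{endpoint} joins $\mp e_1$ to $\delta_{1/t}y$ with a control $\pm e_1+b$, where $\|b\|_{L^2}=O(1/t)$. By $(T1)$, $\int_0^1b_1=y_1/t$. Now use $|\pm e_1+b|\le1\pm b_1+|b|^2/2$ and dilate.

Some blow-up satisfies $w(te_1)=t$ for $t\in[0,1]$, and after blowing up again this holds for all $t\ge0$. By \eqref{busemann}, $w(y)\ge y_1$. A minimum point in \eqref{maxmin} therefore has $y_1\le-t$, so it equals $-te_1$. Then \eqref{busemann} gives $w(y)\le y_1$. Hence \emph{the function $y_1$ is a blow-up}.

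\medskip
\textbf{Step 2.} The following lemma is the core of the proof.

\begin{lem}\label{core}
Assume \eqref{span}. Let $B\subseteq Q$ be a ball centred at $0$ and let $L>0$. There is $\ep_1>0$ with the following property. Suppose that $\|Z-\hat X\|_{C^2(B)}\le\ep_1$ and that $u,v\in C(B)$ satisfy $\Delta^Z_\infty u\ge0\ge\Delta^Z_\infty v$. Suppose that $\big||Z\varphi|-1\big|\le\ep_1$ wherever a $C^2$ function $\varphi$ touches $v$ from below, and that
\[
u(y)-v(y')\le\min\{L|y-y'|,\ y_1-y_1'+\ep_1\}\qquad\text{for }y,y'\in B .
\]
Then $u(y)-v(0)\le2|y|$ for all $y\in B$.
\end{lem}
\begin{proof}[Proof of Lemma \ref{core}]
Otherwise there are $Z^j,u_j,v_j$ satisfying the hypotheses with $\ep_j\to0$, and points $y^j$ with $u_j(y^j)-v_j(0)>2|y^j|$. Then $0<\sigma_j:=|y^j|\le\ep_j$. Adding the same constant to $u_j$ and $v_j$, we may assume that $u_j(x)\le x_1+\ep_j$ and $v_j(x)\ge x_1$. Set
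\[
\cE_j(x,h)=\frac{u_j(x+\sigma_jh)-v_j(x)}{\sigma_j}-h_1,\qquad\cE(x,h)=\limsup_{j\to\infty,\ (x',h')\to(x,h)}\cE_j(x',h').
\]
The function $\cE:B\times\R^n\to[-\infty,\infty)$ is upper semicontinuous, $\cE(0,0)\le0$, and $\cE(0,h)\ge1$ for some unit vector $h$. We reach a contradiction by proving that $\cE(0,\cdot)$ is constant.

We call $\varphi\in C^2$ a \emph{test function} at $(x,h)$ if $\cE-\varphi$ has a finite local maximum there. We call $\cE$ \emph{$Y$-invariant}, for a smooth field $Y$ on $B$, if $\cE(x,h+tY(x))=\cE(x,h)$ for all $x,h,t$. The next lemma is proved in the Appendix.

\begin{lem}\label{invariance}
$(i)$ If $\langle Y,D_h\varphi\rangle=0$ at the touching point of every test function, then $\cE$ is $Y$-invariant.

$(ii)$ If $\partial^2_{x_1}\varphi\ge0$ at the touching point of every test function, then $2\cE(x,h)\le\cE(x+\tau e_1,h)+\cE(x-\tau e_1,h)$ whenever $x\pm\tau e_1\in B$.
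\end{lem}

\emph{The limit inequality.} Let $\varphi$ be a test function at $(x,h)$ and set $p=e_1+D_h\varphi$. Let $\xi,V,g$ be given by \eqref{Vg} for $\hat X$ at $(x,p)$. A dot denotes their derivative in the direction $(h,D_x\varphi)$. We claim that $|\xi|=1$ and that, for every $\Lambda>0$,
\begin{equation}\label{limit}
2\Lambda(1-\xi_1)^2\le D^2\varphi[(V,\dot V)]+\dot g .
\end{equation}
We may assume that the maximum is strict. Write $\sigma=\sigma_j$, and let
\[
G(t)=t-\sigma\Lambda\sin^2t,\qquad\tilde v_j(y)=y_1+G(v_j(y)-y_1).
\]
For large $j$, $G$ is an increasing diffeomorphism. Replacing $v_j$ by $\tilde v_j$ adds to $\cE_j(x',h')$ the bounded term $\Lambda\sin^2(v_j(x')-x_1')$. Since
\[
0\le v_j(x')-x_1'\le\ep_j-\sigma\cE_j(x',h'),
\]
this term tends to zero along any sequence on which $\cE_j$ is bounded below. So the upper limit is still $\cE$. Consequently, along a subsequence,
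\[
u_j(z)-\tilde v_j(y)-(z_1-y_1)-\sigma\varphi\Big(y,\frac{z-y}\sigma\Big)
\]
has local maximum points $(z,y)$ with $y\to x$, $(z-y)/\sigma\to h$ and $v_j(y)-y_1\to0$.

The theorem on sums \cite[Theorem 3.2]{CIL} gives $(p^+,A^+)\in\overline J^{2,+}u_j(z)$ and $(\tilde p,\tilde A)\in\overline J^{2,-}\tilde v_j(y)$ with $p^+=e_1+D_h\varphi$, $\tilde p=p^+-\sigma D_x\varphi$ and
\begin{equation}\label{sums}
A^+[W]-\tilde A[W']\le\sigma D^2\varphi\Big[\Big(W',\frac{W-W'}\sigma\Big)\Big]+\sigma^2(|W|^2+|W'|^2)
\end{equation}
for all $W,W'$. By the chain rule there is $(p^-,A^-)\in\overline J^{2,-}v_j(y)$ with
\[
\tilde p-e_1=G'(p^--e_1),\qquad\tilde A=G'A^-+G''(p^--e_1)\otimes(p^--e_1).
\]
Here the scalars $G',G''$ are evaluated at $v_j(y)-y_1$, so $G'=1+o(\sigma)$ and $G''=-2\Lambda\sigma+o(\sigma)$. In particular $(p^+-p^-)/\sigma\to D_x\varphi(x,h)$.

Let $V^+,g^+$ and $V^-,g^-$ be given by \eqref{Vg} for $Z^j$ at $(z,p^+)$ and $(y,p^-)$. Since $Z^j\to\hat X$ in $C^2$, we have $(V^+-V^-)/\sigma\to\dot V$ and $(g^+-g^-)/\sigma\to\dot g$. The hypotheses give $|\xi|=1$, $A^+[V^+]\ge-g^+$ and $A^-[V^-]\le-g^-$. Take $W=V^+$ and $W'=V^-$ in \eqref{sums}, divide by $\sigma$ and let $j\to\infty$. Since $\langle p-e_1,V\rangle=1-\xi_1$ by $(T1)$, we obtain \eqref{limit}.

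Letting $\Lambda\to\infty$ gives $\xi=e_1$, that is, $\langle\hat X_i,D_h\varphi\rangle=0$ for all $i$. So $\cE$ is $\hat X_i$-invariant. Put
\[
\zeta_i=\langle\partial_1\hat X_i,p\rangle=\langle\partial_1\hat X_i,D_h\varphi\rangle,\qquad\dot\xi_i=\langle D\hat X_i\,h,p\rangle+\langle\hat X_i,D_x\varphi\rangle .
\]
Because $\xi=e_1$ and $\hat X_1=\partial_1$, we have $V=e_1$, $\dot V=\sum_i\dot\xi_i\hat X_i$ and $\dot g=\langle\zeta,\dot\xi\rangle$. Thus every test function satisfies
\begin{equation}\label{limit2}
D^2\varphi\Big[\Big(e_1,\sum_i\dot\xi_i\hat X_i\Big)\Big]+\langle\zeta,\dot\xi\rangle\ge0 .
\end{equation}

\emph{The first brackets.} Given a test function $\varphi$ at $(x,h)$, define
\[
\psi(x',h')=\varphi\Big(x',h'-\sum_{i\le m}(h_i'-h_i)\hat X_i(x')\Big).
\]
By $(T1)$, $\langle\hat X_i,D_h\psi\rangle\equiv0$. By the invariance of $\cE$, $\psi$ is a test function at $(x,h+te_1)$ for every $t\in\R$. At these points $D\psi=D\varphi(x,h)$ and $\partial_{x_1}^2\psi=\partial_{x_1}^2\varphi(x,h)$, and $\dot\xi$ is replaced by $\dot\xi+t\zeta$. Differentiating $\langle\hat X_i,D_h\psi\rangle\equiv0$ gives $D_h^2\psi\,\hat X_i=0$ and $\langle\hat X_i,\partial_{x_1}D_h\psi\rangle=-\zeta_i$. So \eqref{limit2} for $\psi$ reads
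\[
\partial^2_{x_1}\varphi-\langle\zeta,\dot\xi\rangle-t|\zeta|^2\ge0\qquad\text{for all }t\in\R .
\]
Hence $\zeta=0$ and $\partial_{x_1}^2\varphi\ge0$. By Lemma \ref{invariance}, $\cE$ is $\partial_1\hat X_i$-invariant and midpoint convex in $x_1$.

\emph{The higher brackets.} Suppose that $\cE$ is $Y$-invariant and $\partial_1Y$-invariant. With $x^\pm=x\pm\tau e_1$,
\[
Y(x)=Y(x^\pm)\mp\tau\partial_1Y(x^\pm)+\tfrac12\tau^2\partial_1^2Y(x)+O(\tau^3).
\]
Therefore, for any $t\in\R$,
\[
2\cE(x,h)=2\cE\big(x,h+2t\tau^{-2}Y(x)\big)\le\sum_\pm\cE\big(x^\pm,h+t\partial_1^2Y(x)+O(\tau)\big).
\]
Letting $\tau\to0$ gives $\cE(x,h)\le\cE(x,h+t\partial_1^2Y(x))$ for all $h$ and $t$. So $\cE$ is $\partial_1^2Y$-invariant. By induction it is $\partial_1^j\hat X_i$-invariant for all $i,j$, and \eqref{span} shows that $\cE(0,\cdot)$ is constant.
\end{proof}

\textbf{Step 3.} Let $\ep>0$; it will be chosen last. By Step 1 we may pull everything back by $\Theta_{x_0,r}$ for a suitable small $r$, rescale the fields and normalize $u$, so that the following hold. We have $x_0=0$, $X_1=\partial_1$, $B^X_{10}\subseteq Q\Subset U$, and $S\le1$ in $B_{10}^X$. In $\Omega:=B_3^X$,
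\begin{equation}\label{normal}
|u(x)-x_1|\le\ep,\qquad\|Y^{x,\theta}-\hat Y\|_{C^2(Q)}\le\ep\quad\text{for }0<\theta\le1 .
\end{equation}
Note that $\Theta_{0,1}$ is now the identity, and that $u$ is $1$-Lipschitz for $d$ in $\Omega$.

Let $d_\theta$ be the Riemannian distance on $Q$ for which the fields $\theta^{w_i-1}Y_i$ are orthonormal. Then
\begin{equation}\label{dtheta}
d_\theta\le2^{s-1}d_{2\theta},\qquad d_\theta(x,x')\le C\theta^{1-s}|x-x'| .
\end{equation}
Set $\mu=c_*^2/8$. By $(T3)$ and \eqref{normal} there are a ball $B=B_{c_0}$ with $c_0\le c_*$ and a constant $C_0$, both independent of $\ep$, with the following properties. For $x\in B_1^X$, $\theta\le1$ and $\Theta=\Theta_{x,\theta}$, we have $\Theta(B)\subseteq B^X_{\mu\theta}(x)$ and
\[
C_0^{-1}\theta|y-y'|\le d_\theta(\Theta y,\Theta y')\le C_0\theta|y-y'|\qquad\text{for }y,y'\in B,
\]
while $d_\theta(x,\cdot)\ge\theta/C_0$ outside $\Theta(B)$. Put $M=2^sC_0+C_0C_*$, and let $\ep_1$ be given by Lemma \ref{core} for $L=C_0M$. Finally set
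\[
N=\frac3{\min\{\ep_1,\mu\}},\qquad\delta=\frac1{4N},\qquad\ell=1-\delta,
\]
and let $K$ and $v$ be as in \eqref{defv}.

We say that $I(\rho,\eta,r)$ holds if, for every subunit curve $\gamma:[0,\tau]\to B_r^X$,
\[
u(\gamma(\tau))-v(\gamma(0))\le[\gamma]_1+\eta\tau+\rho .
\]
\emph{Claim. If $I(\rho,\eta,r)$ holds with $\eta\le\delta$ and $r\le1$, and if $\theta=2^kN\rho<r$ for an integer $k\ge0$, then}
\begin{equation}\label{P}
u(x')-v(x)\le Md_\theta(x,x')+\frac\rho4\qquad\text{for }x\in B^X_{r-\theta},\ d(x,x')\le\theta .
\end{equation}
We argue by induction on $k$. Distant pairs are harmless, because $u\le v$ gives
\begin{equation}\label{far}
u(x')-v(x)\le d(x,x')\le2C_0d_\theta(x,x')\qquad\text{if }d(x,x')\le2\theta,\ x'\notin\Theta_{x,\theta}(B).
\end{equation}

Let $k=0$ and $x'=\Theta_{x,\theta}(y)$ with $y\in B$. We may assume that $u(x')\ge v(x)$, so $u(x)\ge v(x)-\mu\theta$. By Lemma \ref{patch}$(ii)$ there is a subunit curve $\gamma$ of length $\theta$ from some $z$ to $x$, with $v(z)\le v(x)-\ell\theta$. By $I(\rho,\eta,r)$,
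\[
[\gamma]_1\ge u(x)-v(z)-\eta\theta-\rho\ge(1-4\mu)\theta .
\]
So its control, reparametrized on $[0,1]$, satisfies $\|a-e_1\|^2_{L^2}\le8\mu=c_*^2$. Lemma \ref{endpoint}, applied to $X^{x,\theta}$, gives $d(z,x')\le\theta(1+C_*|y|)$. Therefore
\[
u(x')\le v(z)+\theta+C_*\theta|y|\le v(x)+\delta\theta+C_0C_*d_\theta(x,x').
\]
Since $\delta\theta=\rho/4$, this proves \eqref{P} for $k=0$.

Assume \eqref{P} for $\theta$, and let $x\in B^X_{r-2\theta}$. On $B$ consider
\[
\tilde u=\theta^{-1}(u\circ\Theta_{x,\theta}-\rho/4),\qquad\tilde v=\theta^{-1}v\circ\Theta_{x,\theta}.
\]
By \eqref{P}, $\tilde u(y)-\tilde v(y')\le C_0M|y-y'|$. Two points of $\Theta_{x,\theta}(B)$ are joined through $x$ by a subunit curve of length at most $\theta$. Hence $I(\rho,\eta,r)$, \eqref{normal} and $(T1)$ give, for small $\ep$,
\[
\tilde u(y)-\tilde v(y')\le y_1-y_1'+m\ep+\eta+1/N\le y_1-y_1'+\ep_1 .
\]
The other hypotheses of Lemma \ref{core}, with $Z=X^{x,\theta}$, follow from \eqref{eq} and Lemma \ref{patch}$(iii)$. We conclude that $u(x')-v(x)\le2C_0d_\theta(x,x')+\rho/4$ for $x'\in\Theta_{x,\theta}(B)$. Together with \eqref{far} and \eqref{dtheta}, this is \eqref{P} for $2\theta$.

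\medskip
\textbf{Step 4.} We say that $J(\rho,r)$ holds if for every $x\in B_r^X$ there is $D\in[0,2\rho/\delta]$ with $x+De_1\in K$. By Lemma \ref{patch}$(i)$ this implies
\begin{equation}\label{gap}
0\le v-u\le4\rho/\delta\qquad\text{in }B_r^X .
\end{equation}
Let $\beta=\alpha/(4s)$. We prove the following for all $\rho$ below a threshold independent of $\ep$.

\emph{Claim. Let $I(\rho,\eta,r)$ and $J(\rho,r)$ hold, with $\frac12\le r\le1$. Set $\eta'=\eta+10\rho^\beta/\delta$ and $r'=r-6\rho^\beta$. If $\eta'\le\delta/2$, then $I(\rho/2,\eta',r')$ and $J(\rho/2,r')$ hold.}

Choose $\theta=2^kN\rho\in[\rho^\beta,2\rho^\beta)$, and let $t=\rho^{1-\beta}$ and $R=t^\kappa\le\rho^{5/8}$. Let $x\in B^X_{r-2\theta}$. By $(T3)$ the $d$-diameter of $\overline{B_R(x)}$ is at most $CR^{1/s}\le\theta$. So \eqref{P} and \eqref{dtheta} give
\[
u(z)-\rho/4-v(z')\le M'|z-z'|\quad\text{on }\overline{B_R(x)},\qquad M'=C\rho^{-\beta(s-1)}\ge1 .
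\]
Also $v-u+\rho/4\le R$ there, by \eqref{gap}. We apply Proposition \ref{sandwich} to $(u-\rho/4)/M'$ and $v/M'$. Since
\[
CM't^{1+\alpha}\le C\rho^{1+\alpha-\beta(s+1)}\le C\rho^{1+\alpha/2}\le\rho/8,
\]
there are $c$ and $q$ such that
\begin{equation}\label{plane}
u(\gamma(\tau))-\tfrac38\rho\le c+\langle q,[\gamma]\rangle\le v(\gamma(\tau))+\tfrac18\rho
\end{equation}
for all subunit curves from $x$ with $\tau\le t$. In particular $u(x)-\frac38\rho\le c\le v(x)+\frac18\rho$. For curves of length $t$, \eqref{plane}, \eqref{gap} and $I(\rho,\eta,r)$ give
\[
\langle q,[\gamma]\rangle\le v(\gamma(t))-u(x)+\rho/2\le[\gamma]_1+\eta t+10\rho/\delta .
\]
Taking constant controls, we find $|q-e_1|\le\eta'$. Hence, by \eqref{plane},
\[
u(\gamma(\tau))-v(x)\le\langle q,[\gamma]\rangle+\rho/2\le[\gamma]_1+\eta'\tau+\rho/2\qquad\text{for }\tau\le t .
\]
For $\tau\ge t$ the last bound follows from $I(\rho,\eta,r)$, because $\rho\le\rho^\beta\tau$. This proves $I(\rho/2,\eta',r-2\theta)$.

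Now let $x\in B^X_{r'}$, and let $D\le2\rho/\delta$ be the least nonnegative number such that $x'=x+De_1\in K$. The segment from $x$ to $x'$ lies in $B^X_{r-2\theta}$, and $u(x')-u(x)\le\ell D$ by \eqref{upper}. As $v(x')=u(x')$, the inequality just proved, applied to the reversed segment, gives $u(x)-u(x')\le-D+\eta'D+\rho/2$. Adding the two, we get $(\delta-\eta')D\le\rho/2$. So $D\le\rho/\delta$, which is $J(\rho/2,r')$.

\medskip
\textbf{Step 5.} By \eqref{normal} and $u\le v$, the property $I(2\ep,m\ep,1)$ holds. If a segment of length $D$ in the direction $e_1$ lies in $\Omega\setminus K$, then $D-2\ep\le\ell D$. So $J(2\ep,1)$ holds as well.

We iterate Step 4 with $\rho_j=2^{1-j}\ep$. The total changes of $\eta$ and $r$ are $O(\ep^\beta)$. Thus, if $\ep$ is small enough, $I(\rho_j,\delta/2,1/2)$ and $J(\rho_j,1/2)$ hold for every $j$. By \eqref{gap}, $v=u$ in $B^X_{1/2}$.

Finally apply \eqref{P} with $\rho=\rho_j$, $r=1/2$ and $\theta\in[\frac18,\frac14)$, and let $j\to\infty$. By \eqref{dtheta} we obtain $u(x')-u(x)\le C|x-x'|$ for $x,x'$ near $0$. Theorem \ref{lip} completes the proof.
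\end{proof}

Let $\Sigma$ be the closed set of points near which $u$ is not of class $C_X^{1,\alpha}$.

\begin{cor}
Assume $(H1)$ and $(H2)$, and let $u$ be an absolute minimizer.
\begin{itemize}
\item[$(i)$] Suppose that $u(e^{tX_\xi}x)=u(x)+t\langle q,\xi\rangle+o(t)$ for every $\xi$. If $q\neq0$ and $q/|q|$ is regular at $x$, then $x\notin\Sigma$.
\item[$(ii)$] If the abnormal directions lie in a smooth line subbundle of $\mathcal D^1$, then $\Sigma$ is nowhere dense.
\item[$(iii)$] If there are no abnormal directions, then $Xu$ is continuous in $U$ and $\Sigma\subseteq\{Xu=0\}$.
\end{itemize}
\end{cor}
\begin{proof}
In $(i)$ we have $S(x)\ge|q|$, so a steepest direction must equal $q/|q|$. Part $(iii)$ follows from Theorem \ref{main}, since $|Xu|\le S$ and $S$ is continuous at its zeros.

For $(ii)$, suppose that $\Sigma$ contains a nonempty open set $O$. After shrinking $O$ and making a smooth orthogonal change of frame, $X_1$ spans the line bundle. By Theorem \ref{main}, $|X_1u|=S\ge|Xu|$ a.e.\ in $O$. So $u$ is constant along the flows of $X_2,\ldots,X_m$. For test functions, \eqref{eq} then reduces to $(X_1\varphi)^2X_1^2\varphi=0$. By the restriction principle in the Appendix, $u$ is infinity harmonic, hence affine, on each integral curve of $X_1$. Thus $\sum_iX_i^2u=0$ in the sense of distributions, and $u$ is smooth in $O$ by \cite{Ho}. This is a contradiction.
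\end{proof}

Part $(ii)$ applies to Engel and even-contact manifolds, with their characteristic line fields. It also applies to the model filiform groups $X_1=\partial_1$, $X_2=\sum_{k=2}^n\frac{x_1^{k-2}}{(k-2)!}\partial_k$, where only $\pm e_2$ can be abnormal. Our last result needs no regular direction.

\begin{cor}\label{bsc}
Let $U$ be a bounded domain in a Carnot group of step two, in exponential coordinates, and let $u\in C(\overline U)$ be an absolute minimizer. Assume the bounded slope condition: for some $L$ and every $z\in\partial U$ there are $L$-Lipschitz affine functions $l^\pm$ with $l^-\le u\le l^+$ on $\partial U$ and equality at $z$. Then $u\in C_X^{1,\alpha}$ in $U$.
\end{cor}
\begin{proof}
Affine functions solve \eqref{eq}, because $X_iX_kl$ is antisymmetric in $i,k$. In Carnot groups the difference of two solutions of \eqref{eq} attains its maximum on the boundary (\cite[Theorem C]{Wa}). So $|u(x)-u(z)|\le L|x-z|$ for $x\in\overline U$ and $z\in\partial U$. Given $x,y\in U$, let $k=yx^{-1}$ and compare $u(k\,\cdot)$ with $u$ in $U\cap k^{-1}U$. This gives $u(y)-u(x)\le L\max_{z\in\overline U}|kz-z|\le C|x-y|$, and Theorem \ref{lip} applies.
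\end{proof}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{stability}]
Let $h(0)=0$ and $\ell=r^{1/5}$. By \cite{Jen}, $h$ is a Euclidean absolute minimizer. Apply Lemma \ref{patch} to it on $B_{r'}$, with $r'<r$. We obtain $v$ with $h\le v\le h+2\ell r$, and with $|Dv|\ge\ell$ and $\Delta_\infty v\le0$ in the viscosity sense. Let $\phi(t)=t-4L\ell^{-4}t^2$. Since $|v|\le Cr$, for small $r$ we have $\phi'(v)\ge1/2$ and $|\phi(v)-h|\le Cr^{6/5}$. Moreover, in the viscosity sense,
\[
\Delta_\infty\phi(v)=\phi'^3\Delta_\infty v+\phi'^2\phi''|Dv|^4\le-2L .
\]
Since $\Delta_\infty\cU\ge-L$, the theorem on sums shows that $\cU-\phi(v)$ approaches its supremum at $\partial B_{r'}$. Letting $r'\to r$ gives the estimate.
\end{proof}

\begin{proof}[Proof of Lemma \ref{invariance}]
We use the usual \emph{restriction principle}. Let $F(z,t)$ be upper semicontinuous, and let $F(z_0,\cdot)-\psi$ have a finite strict local maximum at $t_0$. Then $F(z,t)-\psi(t)-k|z-z_0|^2$ has local maximum points converging to $(z_0,t_0)$ as $k\to\infty$. So a closed condition on the $t$-derivatives of test functions passes to every line $z=z_0$.

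For $(i)$, let $F(x,h,t)=\cE(x,h+tY(x))$, and suppose that $F-\Psi$ has a finite local maximum. Since $F$ is constant in the direction $(0,-Y(x),1)$, we have $\partial_t\Psi=\langle Y,D_h\Psi\rangle$. Freezing $t$ and using the hypothesis, we see that this vanishes. So, for fixed $(x,h)$, every function touching $F(t)=F(x,h,t)$ from above has zero derivative at the touching point. Suppose that $F(t_0)>F(t_1)$, say with $t_0<t_1$. Choose $\psi$ on $(t_0-1,t_1]$ with $\psi'<0$, with $\psi\to+\infty$ at $t_0-1$, and with $\psi(t_0)-\psi(t_1)<F(t_0)-F(t_1)$. Then $F-\psi$ has an interior maximum, which is impossible.

For $(ii)$, let $F(t)=\cE(x+te_1,h)$. If the inequality fails, there is a quadratic polynomial $\psi$ with $\psi''<0$ such that $F-\psi$ is larger at $0$ than at $\pm\tau$. Then $F-\psi$ has an interior maximum, against the hypothesis and the restriction principle.
\end{proof}

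\end{document}
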